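\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
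\newcommand{\cX}{\mathcal X}
\newcommand{\Mbar}{\overline{\mathsf M}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\Trop}{\mathsf{Trop}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf{H}}

\begin{document}

\title{Gromov--Witten cycles, empty simplices, and the tautological ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik and Ranganathan proved that the Gromov--Witten (GW) cycles of a toric hypersurface are tautological if its Newton polytope has a regular unimodular triangulation. Such triangulations need not exist. We remove this hypothesis for the standard toric constructions of Calabi--Yau and Fano varieties in low dimension.

In Chow, we show that the GW cycles with ambient insertions of every Batyrev--Borisov Calabi--Yau threefold are tautological. For the hypersurfaces attached to the reflexive $4$-polytopes, this holds in each numerical curve class and with arbitrary product insertions.

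In cohomology, we prove the Levine--Pandharipande conjecture for all smooth complete intersections of dimension at most four that come from nef partitions, and for all surfaces that are toric hypersurfaces.

We also exhibit a toric complete intersection surface of which no birational model degenerates to a union of rational surfaces. This answers a question of Maulik and Ranganathan in the negative. The conjecture for general targets is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Two speculations} The GW cycles of a smooth projective variety $X$ are the classes
\[
\pi_\star\left(\mathsf{ev}^\star(\alpha)\cap[\Mbar_{g,k}(X,\beta)]^{\sf vir}\right)
\]
on $\Mbar_{g,k}$, where $\pi$ forgets the map and the insertion $\alpha$ is a class on $X^k$. Levine and Pandharipande conjectured that in cohomology they always belong to the tautological ring~\cite{LP}. Pandharipande asked the same question in Chow, for targets over $\overline\QQ$; see~\cite[Section~0.2]{MR}. The Chow question is already interesting for $0$-cycles, since $\CH_0(\Mbar_{g,k})$ can have infinite rank while its tautological part has rank one~\cite{PS}.

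The cohomological statement was established for toric and homogeneous targets~\cite{GP}, for curves~\cite{FP,Jan}, and for complete intersections in projective space~\cite{ABPZ}. Maulik and Ranganathan then proved that it passes from the strata of a simple normal crossings (snc) degeneration to the smooth fiber~\cite{MR}; see also the survey~\cite{Ran}. They deduced both speculations for toric hypersurfaces whose Newton polytope is \emph{breakable}, meaning that it has a regular unimodular triangulation. They asked whether every smooth toric complete intersection has tautological GW theory, and expected their method to reach the Fano fourfolds of~\cite{CKP}.

\subsection{Toric complete intersections} Let $\PP$ be a projective toric variety with globally generated line bundles $L_1,\ldots,L_c$. By a \emph{toric complete intersection} we mean a smooth connected subvariety $X$ of codimension $c$, cut out by sections of the $L_i$ and contained in the smooth locus of $\PP$. \emph{Ambient classes} on $X$ are polynomials in the restrictions of the toric divisors.

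We call $X$ \emph{squarefree} if there are pairwise disjoint sets $E_1,\ldots,E_c$ of toric prime divisors with
\[
L_i\cong\cO\Big(\sum_{D\in E_i}D\Big).
\]
Nef partitions give such sets. In particular, the Calabi--Yau threefolds of Batyrev and Batyrev--Borisov~\cite{Bat,BB} are squarefree, and so is any smooth Fano complete intersection defined by a nef partition.

Squarefree hypersurfaces need not be breakable. Let $\mu_5$ act on $\PP^4$ with weights $(0,1,2,3,4)$, and let $\Delta$ be the convex hull of the primitive ray generators of the fan of the quotient. This simplex is reflexive, so it is the Newton polytope of a Calabi--Yau threefold. Its six lattice points generate a sublattice of index $5$, so it has no unimodular triangulation.

\subsection{Results: beyond breakable polytopes} We begin in Chow. Unless we say otherwise, curve classes in Chow statements are recorded by their degrees on the toric divisors.

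\begin{customthm}{A}\label{thm:chow}
Let $X$ be a toric complete intersection of one of the following kinds:
\begin{enumerate}[(i)]
\item a hypersurface of dimension at most $2$;
\item squarefree of dimension at most $3$, in any codimension;
\item a squarefree hypersurface of dimension $4$.
\end{enumerate}
Then the GW cycles of $X$ with ambient insertions are tautological in $\CH^\star(\Mbar_{g,k})$.
\end{customthm}

There is no assumption on the field of definition. Case (i) allows arbitrary Newton polytopes and includes the classical Godeaux surfaces. Case (ii) extends the result for the quintic in~\cite[Corollary~B]{MR} as follows.

\begin{customcor}{B}\label{cor:cy}
Let $X$ be a Batyrev--Borisov Calabi--Yau threefold and let $g\geq2$. In each multidegree, the pushforward of the virtual class to $\CH_0(\Mbar_g)$ is a multiple of the class of a zero-dimensional boundary stratum.

If $X$ is a hypersurface, this holds for each numerical curve class separately, and every GW cycle whose insertion is an exterior product of Chow classes on $X$ is tautological.
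\end{customcor}

The second statement applies to all $473{,}800{,}776$ reflexive polytopes of dimension four~\cite{KS}.

In cohomology we can allow all insertions, and fourfolds of any codimension.

\begin{customthm}{C}\label{thm:coh}
Let $X$ be a squarefree toric complete intersection of dimension at most $4$, or a toric hypersurface of dimension at most $2$. Then all GW cycles of $X$ are tautological in cohomology.
\end{customthm}

This covers every Fano fourfold of~\cite{CKP} that is presented by a nef partition.

Maulik and Ranganathan also asked whether every surface has a birational model that degenerates to an snc union of rational surfaces. The answer is no, even among toric complete intersections.

\begin{customthm}{D}\label{thm:rigid}
The Beauville surface $S$ is a toric complete intersection of two hypersurfaces whose Newton polytopes are unimodular triangles. If one smooth fiber of an snc degeneration is birational to $S$, then every fiber has a component birational to $S$.
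\end{customthm}

In particular, iterating degenerations does not help. The use of rigid varieties to obstruct chains of deformations and birational maps goes back to Catanese and Koll\'ar~\cite{QED}.

Theorem~\ref{thm:rigid} bears on how one should read \cite[Theorem~A and Corollary~D]{MR}. For complete intersections, those statements ask only that each Newton polytope be breakable. At least when polytopes of positive codimension are allowed, this does not produce a degeneration with rational strata. The argument given there uses a unimodular \emph{mixed} subdivision. We understand those two statements in that sense, and do not use them.

\subsection{Methods: choosing which strata to see} A lattice polytope can always be triangulated into \emph{empty} simplices, whose only lattice points are their vertices. Empty simplices of dimension at most two are unimodular. Empty tetrahedra have arbitrary volume, but White proved that they have lattice width one~\cite{White}, so the associated surfaces are rational. In higher dimension, and for mixed cells, the strata of the resulting degeneration can be irrational.

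For squarefree $X$ we use a degeneration of the kind studied by Gross~\cite{Gross}, in which the constant term of each equation is dominant. Each main component is then a compactified graph
\[
\{z_1=g_1(y),\ \ldots,\ z_c=g_c(y)\}\subset\A^c\times\Gm^n,\qquad n=\dim X.
\]
The most complicated loci are those where some of the $z_i$ vanish and $y$ stays in the torus. These are limits of the toric boundary of $X$, and are not strata of the special fiber. The main point is to carry out both the semistable reduction and the comparison of each component with a toric variety without ever modifying these loci. What remains are complete intersections of dimension at most $n-2$. For $n\leq4$ they are curves or rational surfaces.

\subsection{What remains open} These are partial results. We prove neither speculation in general, we do not answer the toric question in full, and the reconstruction theorem that drives the argument is that of~\cite{MR}. For $n=5$ the complete intersections left over by our method can include the Beauville surface. We do not know whether its GW classes are tautological, and Theorem~\ref{thm:rigid} shows that snc degenerations over $\CC$ cannot reduce it to anything simpler.

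\subsection{Roadmap} Section~\ref{sec:review} recalls the input from GW theory and derives the blowup statement that we need. Section~\ref{sec:systems} treats varieties cut out by equations supported on empty simplices. The degeneration is built in Section~\ref{sec:degeneration}. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:beauville}, and the other results in Section~\ref{sec:proofs}.

\subsection{Notation and conventions} The ground field is $\CC$, and Chow groups and cohomology have rational coefficients. An snc degeneration is a flat projective morphism from a smooth variety to a smooth connected curve whose fibers are reduced snc divisors. Curve classes are taken up to numerical equivalence. A disconnected variety has one of the properties below if each of its components does.

\section{A review of reconstruction}\label{sec:review}

\subsection{Degenerations} It is convenient to treat Chow and cohomology together.

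\begin{definition}
A smooth projective variety is \emph{$\HH$-tautological} if all its GW cycles are tautological in cohomology. It is \emph{$\CH$-tautological} if its diagonal is rationally equivalent to a linear combination of product cycles and all its GW cycles are tautological in Chow. A statement about \emph{tautological} varieties is asserted for each of the two meanings.
\end{definition}

The condition on the diagonal says that the Chow motive is a sum of Tate motives. It implies that every Chow insertion is a sum of exterior products. It passes to toric bundles, and it is unaffected by blowing up or down along a center that satisfies it.

\begin{theorem}[Maulik--Ranganathan]\label{thm:MR}
Let $\cX\to B$ be an snc degeneration with a fiber $\cX_0$ and a smooth fiber $X$.
\begin{enumerate}[(i)]
\item If the closed strata of $\cX_0$ are $\HH$-tautological, then so is $X$.
\item Suppose that $B$ is rational and the closed strata of $\cX_0$ are $\CH$-tautological. Record curve classes on $X$ by their degrees on divisors of $\cX$. Then the GW cycles of $X$ whose insertions are exterior products of classes restricted from $\cX$ are tautological in Chow.
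\end{enumerate}
\end{theorem}

Part (i) is~\cite[Theorem~C]{MR}. There $B$ is proper, which can be arranged by semistable reduction after a base change that is \'etale over $0$. Part (ii) is the Chow form of the same reconstruction, as it is applied in~\cite[Section~9.1, Step~III]{MR}; see~\cite[Section~8.1]{MR} for the hypothesis on diagonals.

\subsection{Bundles} A \emph{split toric bundle} is a bundle with smooth projective toric fiber, associated to a principal bundle for the torus. The following consequence of localization is standard; compare~\cite{GP,MP}.

\begin{lemma}\label{lem:bundle}
A split toric bundle over a tautological variety $Z$ is tautological. In particular, smooth projective toric varieties are tautological.
\end{lemma}

\begin{proof}
Localize with respect to the fiberwise torus. All insertions lift equivariantly. The fixed locus is a union of copies of $Z$, and the one-dimensional orbits sweep out finitely many $\PP^1$-bundles over $Z$. Up to finite covers, a fixed component of the space of stable maps is therefore a product of spaces of stable maps to $Z$, glued along diagonals. These diagonals split. The Euler class of the virtual normal bundle involves evaluation classes, cotangent classes, and Chern characters of the derived pushforwards of line bundles on $Z$ along the universal curve. The Chern characters are removed by Grothendieck--Riemann--Roch~\cite{CG}. The cotangent classes differ from those pulled back from the moduli of curves by boundary terms. The result is a sum of tautological operations applied to GW cycles of $Z$.
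\end{proof}

\subsection{Blowups} Reconstruction under blowups is studied in~\cite{MP,HLR,Fan}. We need to know exactly which auxiliary varieties enter, and we need the statement in Chow, so we deduce it from Theorem~\ref{thm:MR}. The idea of degenerating along a divisor through the center is taken from~\cite{MP}.

\begin{proposition}\label{prop:blowup}
Let $Y=Y_0\supset Y_1\supset\cdots\supset Y_s=Z$ be smooth projective varieties, each a divisor in the previous one, such that every normal bundle $N_{Z/Y_j}$ is a sum of line bundles. Suppose that $Y_1,\ldots,Y_s$ are tautological. Then $Y$ is tautological if and only if $\Bl_ZY$ is.
\end{proposition}

\begin{proof}
Each degeneration below is over $\A^1$ and is a product over $\Gm$. Every Chow class on the general fiber thus extends to the total space, and Theorem~\ref{thm:MR} applies to all insertions and all curve classes.

The degeneration of $Y$ to the normal cone of $Z$ has strata $\Bl_ZY$, $\PP(N_{Z/Y})$, and $\PP(N_{Z/Y}\oplus\cO)$. The last two are tautological by Lemma~\ref{lem:bundle}. This proves the ``if'' direction.

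For the converse we induct on $s$, the case $s=1$ being trivial. Let $L=N_{Y_1/Y}$. In the degeneration to the normal cone of $Y_1$, the strict transform of $Z\times\A^1$ meets the special fiber inside the zero section of $\PP(L\oplus\cO)$, away from the double locus. Blowing it up gives an snc degeneration of $\Bl_ZY$ with strata
\[
Y,\qquad Y_1,\qquad Q=\Bl_Z\PP(L\oplus\cO).
\]
It remains to treat $Q$. Pull back the bundle $\PP(L\oplus\cO)$ to the degeneration of $Y_1$ to the normal cone of $Z$, and blow up the strict transform of $Z\times\A^1$ in its zero section. This degenerates $Q$. One component is a split $\PP^1$-bundle over $\Bl_ZY_1$, and $\Bl_ZY_1$ is tautological by induction. The other component and the double locus are split toric bundles over $Z$. Lemma~\ref{lem:bundle} and Theorem~\ref{thm:MR} finish the proof.
\end{proof}

\begin{corollary}\label{cor:rational}
Smooth projective rational surfaces are tautological.
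\end{corollary}

\begin{proof}
Apart from $\PP^2$, each is obtained from a Hirzebruch surface by blowing up points. At every stage, the point lies on a component of a fiber of the ruling, which is a smooth rational curve.
\end{proof}

\section{Systems of empty simplices}\label{sec:systems}

\subsection{Systems and their models} We isolate the equations that will occur in the special fiber.

\begin{definition}
Let $g_1,\ldots,g_c$ be nonzero Laurent polynomials on a torus $T'$. Assume that their Newton polytopes are empty simplices, possibly points, and that the linear spaces parallel to these simplices are independent. Given $J\subset\{1,\ldots,c\}$, the associated \emph{system} on $T=\Gm^J\times T'$ consists of the equations
\[
G_j=z_j-g_j(y)\quad(j\in J),\qquad G_i=g_i(y)\quad(i\notin J).
\]
Its \emph{rank} is the sum of the dimensions of the Newton polytopes of $g_1,\ldots,g_c$. We consider systems up to isomorphisms of $T$ and multiplication of the equations by monomials.
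\end{definition}

A fan $\Xi$ for $T$ is \emph{adapted} if it is smooth and projective and refines the normal fan of the Newton polytope of each $G_i$. Each $G_i$ is then a section of a line bundle that is generated by the monomials of $G_i$. We write $V_\Xi$ for the common zero locus, and call it a \emph{model} of the system. For a cone $\tau\in\Xi$, we write $V_\Xi(\tau)$ for its intersection with the closure of the orbit $O(\tau)$.

\begin{lemma}\label{lem:strata}
A model $V_\Xi$ is smooth and transverse to all orbits. If the system has $c$ equations and rank $r$, then each nonempty $V_\Xi(\tau)$ is a model of a system on $O(\tau)$ with $c$ equations and rank at most $r$.
\end{lemma}

\begin{proof}
Divide each $G_i$ by one of its monomials. The nonconstant monomials that remain have linearly independent exponents. They define a smooth surjection from $T$ to a torus on which the equations are affine linear in disjoint sets of variables. So the zero locus in $T$ is smooth of codimension $c$, or empty.

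On $O(\tau)$ the section $G_i$ restricts to an initial form. If one of these is a monomial, then $V_\Xi(\tau)$ is empty. Otherwise each has the shape $z_j-g_j^\tau$ or $g_i^\tau$, up to sign, where $g_i^\tau$ is the part of $g_i$ supported on a nonempty face. Let $J'$ index the forms of the first shape. For $j\in J'$ choose a monomial $y^{a_j}$ of $g_j^\tau$, so that $z_jy^{-a_j}$ is a character of $O(\tau)$. The character lattice of $O(\tau)$ is the direct sum of the span of these characters and the sublattice of characters not involving $z_j$ for any $j\in J'$. The second summand contains all ratios of monomials within each $g_i^\tau$. Hence the initial forms are a system, of rank at most $r$, and the star of $\tau$ is adapted to it. Applying the first paragraph to this system gives transversality.
\end{proof}

\subsection{Changing the fan} The next lemma allows one cone to be protected from all blowups.

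\begin{lemma}\label{lem:fan}
Let $\Xi$ and $\Xi'$ be adapted fans with a common cone $\sigma$, possibly $\{0\}$. Suppose that $V_{\Xi''}(\tau)$ is empty or tautological whenever $\Xi''$ is an adapted fan containing $\sigma$ and $\tau\in\Xi''$ is not a face of $\sigma$. Then $V_\Xi$ is tautological if and only if $V_{\Xi'}$ is.
\end{lemma}

\begin{proof}
Apply equivariant weak factorization~\cite[Theorem~0.3.1]{AKMW} to the two toric varieties. They are connected by blowups and blowdowns along smooth invariant centers disjoint from the affine chart of $\sigma$, and each intermediate variety is projective over one of the two ends. The intermediate fans are therefore adapted and contain $\sigma$. Each step may be taken to blow up the closure of a single orbit $O(\tau)$, with $\tau$ not a face of $\sigma$. By transversality, it blows up the model along the corresponding stratum.

Order the rays of $\tau$ so that the first is not a ray of $\sigma$. Intersecting successively with the associated divisors gives a flag with split normal bundles. Every member of the flag after the model itself is tautological by hypothesis, so Proposition~\ref{prop:blowup} applies.
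\end{proof}

Let $v_j$ be the cocharacter of $T$ that scales $z_j$, and let $\sigma_J$ be the cone spanned by the $v_j$ for $j\in J$.

\begin{lemma}\label{lem:graph}
There is an adapted fan $\Xi_0$ containing $\sigma_J$ such that $V_{\Xi_0}$ is isomorphic to a model of the system $(g_i)_{i\notin J}$ on $T'$.
\end{lemma}

\begin{proof}
Choose a smooth projective toric compactification $W$ of $T'$ whose fan refines the normal fans of all the $g_i$. Each $g_j$ is a section of a line bundle $H_j$ generated by its monomials. Let $\Xi_0$ be the fan of the fiber product over $W$ of the projective completions of the $H_j$ for $j\in J$. The monomials of $z_j-g_j$ have no common zero there, so $\Xi_0$ is adapted. The equation $z_j=g_j$ cuts out a section of the $j$-th bundle.
\end{proof}

\subsection{Systems of small rank} Here the theorem of White enters.

\begin{proposition}\label{prop:small}
Every model of a system of rank at most $3$ is $\HH$-tautological. It is $\CH$-tautological if the rank is at most $2$, or if the rank is $3$ and there is only one equation.
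\end{proposition}

\begin{proof}
Each of the two classes of systems is closed under passing to strata and under deleting equations. We induct on $\dim T$. The proper strata of any model are tautological by Lemma~\ref{lem:strata} and induction. By Lemma~\ref{lem:fan} with $\sigma=\{0\}$, it is enough to find one tautological model. If $J$ is nonempty, Lemma~\ref{lem:graph} and induction provide one.

Suppose that $J$ is empty, and let $r$ be the rank. We may assume that there is at least one equation and that no $g_i$ is a monomial. Write $T=T_1\times T_2$, where $\dim T_1=r$ and the equations are pulled back from $T_1$. Taking a product fan and using Lemma~\ref{lem:bundle}, we reduce to $T=T_1$. The model then has dimension $r-c$, and there is nothing to prove when this is zero. Three cases remain.

If $(r,c)=(2,1)$, the Newton polygon is an empty triangle, hence unimodular, and the model is $\PP^1$.

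If $(r,c)=(3,1)$, the Newton polytope is an empty tetrahedron. By~\cite{White} its vertices lie on two consecutive lattice planes. In suitable coordinates the equation is
\[
p(x_1,x_2)+x_3\,q(x_1,x_2)=0.
\]
The Newton polytopes of $p$ and $q$ are parallel to independent subspaces, so $p$ and $q$ have no common factor. The surface is therefore irreducible and birational to $\Gm^2$, and Corollary~\ref{cor:rational} applies.

If $(r,c)=(3,2)$, the model is a union of curves. These are $\HH$-tautological by~\cite{Jan}.
\end{proof}

\subsection{Graphs of full rank} Protecting the cone $\sigma_J$ gains one unit of rank.

\begin{proposition}\label{prop:full}
Suppose that all models of systems with $c$ equations and rank less than $n$ are tautological. Consider a system of rank $n$ with $J=\{1,\ldots,c\}$ and $\dim T'=n$, and an adapted fan $\Xi$ containing $\sigma_J$. Then $V_\Xi$ is tautological, and so is each nonempty $V_\Xi(\tau)$ for which $\tau$ is not a face of $\sigma_J$.
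\end{proposition}

\begin{proof}
Suppose that $V_\Xi(\tau)$ is nonempty and that its system has rank $n$. Then all monomials of every $g_j$ occur in the initial form of $G_j$. The differences of these exponents span the rational characters of $T'$, so every $u\in\tau$ is a linear combination of the $v_j$. The monomials of $g_j$ have weight zero on $u$. Since they are initial, $z_j$ has nonnegative weight. Thus $\tau\subset\sigma_J$.

All other nonempty strata therefore have rank less than $n$ and are tautological. This holds for every adapted fan containing $\sigma_J$. By Lemma~\ref{lem:fan} we may replace $\Xi$ with the fan $\Xi_0$ of Lemma~\ref{lem:graph}, and $V_{\Xi_0}$ is a toric variety.
\end{proof}

\section{Degenerating a squarefree complete intersection}\label{sec:degeneration}

\subsection{Setup and the goal} Let $X\subset\PP$ be squarefree of dimension $n$ and codimension $c$. Let $\Sigma$ be the fan of $\PP$, with character and cocharacter lattices $M$ and $N$, and primitive ray generators $v_\rho$. A projective refinement without new rays makes $\Sigma$ simplicial and does not affect $X$, so we assume that it is simplicial. We view each $E_i$ as a set of rays.

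The polytope $\Delta_i$ of the divisor $\sum_{\rho\in E_i}D_\rho$ is a lattice polytope containing $0$. Since $L_i$ is globally generated, the function
\[
\varphi_i(u)=-\min_{m\in\Delta_i}\langle m,u\rangle
\]
is linear on the cones of $\Sigma$. Its value on $v_\rho$ is $1$ for $\rho\in E_i$, and $0$ otherwise.

\begin{theorem}\label{thm:reduction}
Suppose that all models of systems with $c$ equations and rank less than $n$ are tautological. Then there is an snc degeneration over a Zariski neighborhood of $0\in\A^1$ whose smooth fibers are toric complete intersections for $(\PP,L_1,\ldots,L_c)$, and whose special fiber has tautological strata.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Heights and initial forms} For each nonzero lattice point $m\in\Delta_i$, choose a positive rational number $\epsilon_i(m)$ by perturbing the values of a positive definite quadratic form. We take the perturbation small enough to preserve strict convexity on these finite sets, and general enough to avoid the finitely many linear relations that arise below. Let $C$ be the largest of these numbers. For a large integer $K$, set
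\[
w_i(0)=0,\qquad w_i(m)=K+\epsilon_i(m)\quad\text{for }m\neq0.
\]
Given $u\in N_\RR$, let $A_i(u)$ be the set of lattice points of $\Delta_i$ that minimize $w_i(m)+\langle m,u\rangle$. Let $B_i(u)$ be the set of minimizers among the nonzero lattice points. Thus $A_i(u)\smallsetminus\{0\}$ is either empty or equal to $B_i(u)$. Put
\[
\Trop=\{u\in N_\RR: |A_i(u)|\geq2\text{ for all }i\}.
\]
We always write $u=\sum a_\rho v_\rho$, with $a_\rho\geq0$, using the rays of the smallest cone of $\Sigma$ that contains $u$.

\begin{lemma}\label{lem:faces}
If $\varphi_i(u)>0$ and $a_\rho>C$, then $\langle m,v_\rho\rangle=-\varphi_i(v_\rho)$ for all $m\in B_i(u)$.
\end{lemma}

\begin{proof}
The minimum $-\varphi_i(u)$ is attained at a nonzero vertex of $\Delta_i$. Comparing $m$ with this vertex gives
\[
C\ \geq\ \langle m,u\rangle+\varphi_i(u)=\sum_\rho a_\rho\big(\langle m,v_\rho\rangle+\varphi_i(v_\rho)\big).
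\]
The terms in parentheses are nonnegative integers, so they vanish whenever $a_\rho>C$.
\end{proof}

\begin{lemma}\label{lem:initial}
Assume $K>(n+c)C$, and let $u\in\Trop$. Then there are ray generators $v_i$ from $E_i$, each with coefficient greater than $C$ in $u$, such that
\begin{equation}\label{eq:dual}
\langle m,v_j\rangle=-\delta_{ij}\qquad\text{for all }m\in B_i(u).
\end{equation}
Any Laurent polynomials with supports $A_1(u),\ldots,A_c(u)$ form a system with $J=\{i:0\in A_i(u)\}$, of rank
\[
r(u)=\sum_i\big(|B_i(u)|-1\big)\leq n.
\]
\end{lemma}

\begin{proof}
Each $A_i(u)$ contains a nonzero point $m$. Comparing it with $0$ gives $\langle m,u\rangle\leq-K$, so
\[
\sum_{\rho\in E_i}a_\rho=\varphi_i(u)\geq K.
\]
At most $n+c$ rays occur, so some ray of $E_i$ has coefficient greater than $C$. Let $v_i$ be its generator. Since the $E_i$ are disjoint, Lemma~\ref{lem:faces} gives~\eqref{eq:dual}.

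Choose $m_i\in B_i(u)$. The differences $m-m_i$, for $m\in B_i(u)\smallsetminus\{m_i\}$ and all $i$, are linearly independent. Indeed, pairing a dependence with $u$ would give a nontrivial linear relation among the numbers $\epsilon_i(m)$, which we have excluded. By~\eqref{eq:dual}, these differences are orthogonal to the independent vectors $v_1,\ldots,v_c$, so $r(u)\leq n$. The simplex spanned by $B_i(u)$ misses $0$ by~\eqref{eq:dual}, and strict convexity shows that it has no other lattice points besides its vertices.

Finally, \eqref{eq:dual} splits $M$ as the direct sum of the span of the $m_j$ for $j\in J$ and the annihilator of the $v_j$ for $j\in J$. Set $z_j=x^{-m_j}$, and divide the $i$-th polynomial by $x^{m_i}$. Up to scalars, the result has the required shape.
\end{proof}

In these coordinates, $v_j$ is the cocharacter that scales $z_j$, in agreement with Section~\ref{sec:systems}.

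\subsection{The cells of full rank} Let $\cP$ be the polyhedral decomposition of $N_\RR$ obtained as the common refinement of $\Sigma$ and the domains of linearity of the functions $u\mapsto\min_m(w_i(m)+\langle m,u\rangle)$.

\begin{lemma}\label{lem:orthant}
Let $K$ be sufficiently large. If $u\in\Trop$ and $r(u)=n$, then $u$ lies in a cell of $\cP$ of the form
\[
u_*+\RR_{\geq0}v_1+\cdots+\RR_{\geq0}v_c,
\]
where $A_i(u_*)=B_i(u)\cup\{0\}$ for all $i$.
\end{lemma}

\begin{proof}
Since $r(u)=n$, the differences within the sets $B_i(u)$ span the annihilator of $v_1,\ldots,v_c$ over $\QQ$. By Lemma~\ref{lem:faces}, any ray with $a_\rho>C$ is orthogonal to these differences, so it lies in the span of the $v_i$. As $\Sigma$ is simplicial, it is one of them. Hence
\[
u=b+\sum_i a_iv_i,
\]
where $b$ is a combination of the other rays of the cone, with coefficients at most $C$. The number $\mu_i=\epsilon_i(m)+\langle m,b\rangle$ does not depend on $m\in B_i(u)$. Its absolute value is at most a constant $C'$ that is independent of $u$ and $K$. We take $K>C+C'$.

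Write $u(s)=b+\sum s_iv_i$, and consider the closed cell
\[
Q=\{u'\in N_\RR:B_i(u)\subset A_i(u')\text{ for all }i\}
\]
of the decomposition into domains of linearity. It contains $u$. We claim that
\[
Q=\{u(s):s_i\geq K+\mu_i\text{ for all }i\}.
\]
If $u'\in Q$, then $u'-u$ is orthogonal to all the differences, so $u'=u(s)$ for some $s$. At $u(s)$, a point of $B_i(u)$ has value $K+\mu_i-s_i$, while $0$ has value zero. This gives the inequalities.

Conversely, suppose that they hold. Then every $s_j$ exceeds $C$, so by Lemma~\ref{lem:faces} the set $B_i(u(s))$ lies in the face of $\Delta_i$ defined by~\eqref{eq:dual}. So does $B_i(u)$. On this face, the functions being minimized for $u(s)$ and for $u$ differ by a constant. Therefore $B_i(u(s))=B_i(u)$, and the inequality on $s_i$ puts this set inside $A_i(u(s))$. This proves the claim.

The orthant $Q$ lies in the smallest cone of $\Sigma$ containing $u$, so it is a cell of $\cP$. At its vertex all the inequalities are equalities, which gives the description of $A_i(u_*)$.
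\end{proof}

We call these cells the \emph{distinguished orthants}.

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:semistable} Multiply all heights by a common positive integer, so that the heights and the vertices of $\cP$ are integral. This only dilates the picture.

\noindent
{\sc Step I. The ambient family.} Taking closures of cones over the cells of $\cP$ gives a fan in $N_\RR\times\RR_{\geq0}$ whose height zero part is $\Sigma$. Its toric variety is projective over $\A^1$, with general fiber $\PP$. The cone over a distinguished orthant is generated by $(u_*,1)$ and the $(v_i,0)$. It is smooth by~\eqref{eq:dual}.

Choose a projective toric resolution that subdivides no smooth cone~\cite[Theorem~11.1.9]{CLS}. Each cone is now the direct sum, compatibly with lattices, of a cone spanned by rays of positive height and a cone of height zero. By~\cite[Chapter~III]{KKMS}, after a base change $t\mapsto t^\nu$ the cones of the first kind have a projective subdivision into smooth cones whose ray generators have height one. Extend this subdivision by taking direct sums with the cones of height zero.

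We obtain a smooth toric variety, projective over $\A^1$, with reduced special fiber. Its general fiber agrees with $\PP$ over the smooth locus. A cone with only one ray of positive height is not subdivided in the last step. Consequently, up to dilation, \emph{the distinguished orthants are still cells} of the resulting decomposition $\cP'$ of $N_\RR$.

\noindent
{\sc Step II. The equations.} For general constants $a_{i,m}$, put
\begin{equation}\label{eq:family}
F_i=\sum_{m\in\Delta_i\cap M}a_{i,m}\,t^{w_i(m)}x^m.
\end{equation}
After the base change, each $F_i$ is a section of a line bundle on the ambient family that is generated by the monomials of $F_i$. Let $\cX$ be their common zero locus.

A vertex $u$ of $\cP'$ determines a component of the ambient special fiber, whose fan $\Xi_u$ is the star of $u$. On this component $F_i$ restricts to a polynomial with support $A_i(u)$. If $u\notin\Trop$, one of these is a monomial and $\cX$ misses the component. Otherwise, by Lemma~\ref{lem:initial}, $\cX$ meets it in a model $V_{\Xi_u}$ of a system of rank $r(u)$.

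By Lemma~\ref{lem:strata}, $\cX$ is transverse to every orbit in the special fiber. So it is smooth near that fiber, and $\cX_0$ is a reduced snc divisor. The fiber at $t=1$ is a general complete intersection, hence smooth and contained in the smooth locus of $\PP$. Removing finitely many nonzero points of $\A^1$ gives an snc degeneration of the required kind.

\noindent
{\sc Step III. The strata.} The closed strata of $\cX_0$ inside $V_{\Xi_u}$ are the components of the varieties $V_{\Xi_u}(\tau)$, where $\tau$ corresponds to a \emph{bounded} cell of $\cP'$ containing $u$.

If $r(u)<n$, all of them are tautological by Lemma~\ref{lem:strata} and the hypothesis. If $r(u)=n$, then $u$ lies in a distinguished orthant. This orthant is a cell of $\cP'$ and $u$ is a vertex of $\cP'$, so $u=u_*$. The system at $u$ then has $J=\{1,\ldots,c\}$, and $\Xi_u$ contains $\sigma_J$. The nonzero faces of $\sigma_J$ correspond to unbounded cells, so they do not give strata of $\cX_0$. The component and all the strata it contains are therefore tautological by Proposition~\ref{prop:full}. \qed

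\section{A surface that does not break}\label{sec:beauville}

\subsection{The toric presentation} We recall Beauville's example~\cite[Exercise~X.13(4)]{Bea}. Let $F\subset\PP^2$ be the Fermat quintic and let $\zeta$ be a primitive fifth root of unity. The group $G=(\ZZ/5)^2$ acts on $\PP^2\times\PP^2$, in affine coordinates, by
\[
(a,b)\cdot(x_1,x_2;y_1,y_2)=(\zeta^ax_1,\zeta^bx_2;\ \zeta^{a+2b}y_1,\zeta^{3a+4b}y_2).
\]
The nontrivial stabilizers on the first copy of $F$ are generated by $(1,0)$, $(0,1)$, and $(1,1)$. Those on the second copy are generated by $(2,1)$, $(3,1)$, and $(4,1)$. So $G$ acts freely on $F\times F$, and the quotient $S$ is smooth with ample canonical bundle.

The surface $S$ lies in the smooth locus of the toric variety $(\PP^2\times\PP^2)/G$, and is cut out by
\[
1+x_1^5+x_2^5=0,\qquad 1+y_1^5+y_2^5=0.
\]
These are the pullbacks of lines under the two toric maps to $\PP^2/G\cong\PP^2$. The invariant monomials in $x_1,x_2$ are generated by $x_1^{\pm5},x_2^{\pm5}$, and likewise for $y_1,y_2$. Both Newton polygons are thus unimodular triangles.

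\subsection{Proof of Theorem~\ref{thm:rigid}} The surface is rigid; see~\cite{Cat}. Indeed, $H^1(S,T_S)$ is the sum of two copies of $H^1(F,T_F)^G$. This space is dual to the space of quadratic differentials on $F/G=\PP^1$ with at worst simple poles at the three branch points, which is zero. Hence $S$ is an isolated point of the moduli space of canonical models of surfaces of general type.

Let $\cX\to B$ be an snc degeneration with a smooth fiber birational to $S$. Plurigenera are constant in smooth families of surfaces, so the canonical models of the smooth fibers form a flat family. Its base is connected, so all of them are isomorphic to $S$. After a finite base change $B'\to B$, the family is therefore birational over $B'$ to $S\times B'$.

Fix $b\in B$ and a point $b'$ above it. The base change of $\cX$ has toroidal singularities. It has a resolution $\cX'$ in which every component of the fiber over $b'$ is either ruled or birational to a component of $\cX_b$. The divisor $S\times\{b'\}$ defines a valuation whose center on $\cX'$ lies in this fiber. By Abhyankar's theorem~\cite{Abh}, a divisor that is exceptional over a smooth variety is birationally ruled. Since $S$ is not ruled, the center is a component of the fiber, birational to $S$. It must be birational to a component of $\cX_b$. \qed

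\section{Assembling the proofs}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:chow} and~\ref{thm:coh}} We produce a degeneration in each case and apply Theorem~\ref{thm:MR}.

\noindent
{\sc Step I. The squarefree cases.} Proposition~\ref{prop:small} verifies the hypothesis of Theorem~\ref{thm:reduction} in cohomology when $n\leq4$. It does so in Chow when $n\leq3$, and when $n=4$ and $c=1$.

\noindent
{\sc Step II. Hypersurfaces of dimension at most two.} Choose general strictly convex integral heights on all lattice points of the Newton polytope. Perform Steps I and II of Section~\ref{sec:semistable}, with no orthants to protect. Every initial form is supported on the vertices of an empty simplex of dimension at most $3$. All strata are thus models of systems with one equation and rank at most $3$. They are tautological in both senses by Proposition~\ref{prop:small}.

\noindent
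{\sc Step III. Returning to $X$.} In each case the base is rational and the ambient classes extend to the total space. Theorem~\ref{thm:MR} gives the conclusion for the smooth fibers of the degeneration.

The equations that define smooth complete intersections in the smooth locus of $\PP$ form an open subset $U$ of an affine space. The cohomological statement passes to all members of $U$ by deformation invariance. In Chow, the relative virtual class with ambient insertions gives a class on $\Mbar_{g,k}\times U$. Since $U$ is open in an affine space, every such class is pulled back from $\Mbar_{g,k}$. The GW cycle is therefore the same for all members of $U$. \qed

\subsection{Proof of Corollary~\ref{cor:cy}} For a nef partition of a reflexive polytope, the functions $\varphi_i$ are nonnegative and integral. They sum to $1$ on each ray generator of a maximal projective crepant subdivision. So each ray belongs to exactly one $E_i$. The resulting toric variety is smooth in codimension three, and the general threefold complete intersection avoids its singular locus~\cite{Bat,BB}. Thus $X$ is squarefree. Its virtual dimension is zero, so the first statement follows from Theorem~\ref{thm:chow}.

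Now let $X$ be a hypersurface with Newton polytope $\Delta$, and assume first that it is transverse to the toric strata. By~\cite[Section~4.4]{Bat}, the group $H^2(X;\QQ)=\CH^1(X)$ is spanned by the components of the divisors $X\cap D_\rho$. Such a divisor is reducible only when $v_\rho$ is minimized along an edge of $\Delta$. Its components then correspond to the roots of the one-variable polynomial supported on that edge.

Let $U'$ be the space of transverse equations together with an ordering of the roots on every edge. It is again open in an affine space. Coordinates are given by the coefficients at lattice points not interior to an edge, together with all but one of the roots on each edge. Over $U'$ each of the components above moves in a family of divisors. As in Step III, the GW cycles with divisor insertions and fixed numerical curve class are constant on $U'$.

It remains to lift the degeneration to $U'$. On an edge with consecutive lattice points $m_0,\ldots,m_\ell$, keep the two extreme coefficients in~\eqref{eq:family}, and replace the others by requiring the roots to be
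\[
\theta_j\,t^{w(m_{j-1})-w(m_j)},\qquad j=1,\ldots,\ell.
\]
Here the constants $\theta_j$ are general subject to the prescribed value of their product. The exponents are strictly decreasing by convexity, so the coefficient of $x^{m_j}$ still has order exactly $w(m_j)$ in $t$. The supports of all initial forms are unchanged, and Section~\ref{sec:semistable} applies as before. Now every divisor class extends to the total space. Theorem~\ref{thm:MR}(ii) proves the statement for divisor insertions and each numerical curve class. It extends to the remaining smooth hypersurfaces by specialization, since the Picard group is locally constant in a family of Calabi--Yau threefolds.

Finally, suppose that one factor of the insertion has codimension at least two. If $\beta\neq0$, the virtual class is the flat pullback of a $0$-cycle on $\Mbar_g(X,\beta)$. Over its support, each evaluation map lands in a finite union of curves. The factor can be moved off these curves, so the GW cycle vanishes. If $\beta=0$, every GW cycle is a polynomial in Hodge classes. \qed

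\end{document}
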